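\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim.}}{\hfill$\diamond$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cone}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ReO}{\operatorname{Re}\Omega}
\DeclareMathOperator*{\osc}{osc}

\title[A Sharp Estimate for $H$ near LMCF Neck Pinches]{A Sharp Mean Curvature Estimate for Lagrangian Mean Curvature Flow near Neck Pinches}
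\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge2$, we prove an interior estimate for the mean curvature of a zero-Maslov Lagrangian mean curvature flow near a transverse pair of special Lagrangian planes. Nothing is assumed about the shape of the flow at small scales, and the estimate does not degenerate as the neck joining the planes shrinks: the square of the mean curvature is bounded by the oscillation of the Lagrangian angle, with a logarithmic gain if $n=2$. A pointwise version gives the decay away from the neck and is attained, up to a constant, by self-expanders. This sharpens a theorem of Stolarski and Su and removes its two-scale assumption. We give applications to finite-time and infinite-time neck pinches.
\end{abstract}

\maketitle

\section{Introduction}

When a closed mean curvature flow becomes singular in finite time, its second fundamental form $\bA$ is unbounded \cite{Huisken84}. Its velocity, the mean curvature $\bH$, may or may not be. Li and Wang \cite{LiWang19} showed that $\bH$ blows up for closed embedded surfaces in $\R^3$, while Stolarski \cite{Stolarski23} found singular flows of hypersurfaces in high dimensions along which it stays bounded.

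We consider Lagrangian mean curvature flow (LMCF), which Thomas--Yau \cite{TY} and Joyce \cite{Joyce} proposed as a way to find special Lagrangians. Along a zero-Maslov flow the Lagrangian angle $\theta$ satisfies
\[
\bH=J\nabla\theta,\qquad \partial_t\theta=\Delta\theta .
\]
A bound for $\bH$ near a singularity is therefore a gradient estimate for the heat equation on a degenerating manifold.

The simplest singularity is the neck pinch, in which a Lawlor neck \cite{Lawlor} collapses onto two transverse planes. Building on work of Neves \cite{Neves}, Lotay--Schulze--Sz\'ekelyhidi \cite{LSS} showed for surfaces that a singularity with such a tangent flow contains a small Lawlor neck at all late times. In higher dimensions, Li--Sz\'ekelyhidi \cite{LS} and Chang--Qiu--Zhang \cite{CQZ} found Lawlor necks along a sequence of times. For $n\ge3$, Stolarski--Su \cite{SSII} constructed neck pinches $L_K(t)$ with $\sup|\bA|\sim(T-t)^{-K/2}$, $K\ge2$, and Su--Tsai--Wood \cite{STW} constructed neck pinches in infinite time.

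Stolarski--Su \cite{SS} recently proved that $\bH$ is bounded along $L_K(t)$ for $K\ge3$ and along the flows of \cite{STW}. Lee--Tsai \cite{LT} gave infinite-time singularities in Gibbons--Hawking spaces with $\bH\to0$. On the other hand, Lotay--Oliveira \cite{LO} showed that $\sup|\bH|$ exceeds $(T-t)^{-r}$, for every $r<\frac12$, at the nondegenerate neck pinches of surfaces introduced by Sz\'ekelyhidi \cite{Sz}.

The closest earlier result is the general estimate behind \cite{SS}. It requires $n\ge3$, an outer scale $R(t)$, and an inner scale $\lambda(t)$ with $R^2|\lambda'|\le C\lambda$. It assumes that blow-ups at the origin are Lawlor necks at scale $\lambda$ and transverse pairs of planes at all intermediate scales. Its conclusion \cite[Theorem 1.2]{SS} is that, for $\alpha\in(0,n-2)$ and $\gamma\in\R$,
\begin{equation}\label{eq:SS}
|\bH|\le C\big(1+\lambda^\gamma\rho^{-1-\alpha}\,\Theta\big).
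\end{equation}
Here $\rho\sim\lambda+|\bx|$, and $\Theta$ is the supremum of $\rho^\alpha\lambda^{-\gamma}|\theta-\overline\theta|$ over the annuli $|\bx|\sim R(t)$. The right side is at least a multiple of $(R/\rho)^\alpha\rho^{-1}$ times the oscillation of $\theta$ on the outer annulus, so it is useful only if this oscillation is small compared with $\lambda$. Verifying the structural assumption for a general flow is left open in \cite{SS}, and so is the boundedness of $\bH$ along $L_2(t)$.

\subsection{Main Result}
Our hypothesis involves a single scale. Let $\Omega=dz_1\wedge\dots\wedge dz_n$, and fix a union $\Cone=\cP_0\cup\cP_1\subset\C^n$ of two transverse oriented $n$-planes calibrated by $\ReO$.

\begin{assumption}\label{ass}
Let $n\ge2$ and $R,\epsilon>0$. The family $\{F_t:L\to L(t)\}_{|t|<R^2}$ is a smooth zero-Maslov LMCF in $B_R\subset\C^n$, properly immersed in spacetime, and at each time:
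\begin{enumerate}
\item $|\theta|\le\epsilon$;
\item\label{ass:graph} $R^{-1}L(t)\cap(B_1\setminus\overline B_{1/2})$ consists of two annuli, which are normal graphs over $\cP_0$ and $\cP_1$ with $C^1$ norm at most $\epsilon$;
\item\label{ass:exact} if $n=2$, these annuli are exact Lagrangians.
\end{enumerate}
\end{assumption}

For such a flow let $\omega=\sup\theta-\inf\theta$, taken over all of spacetime. Let $\lambda(t)^{-1}$ be the maximum of $|\bA|$ on $L(t)\cap\overline B_{R/2}$, and let $\bp(t)$ be any point where it is attained. Set
\[
\rho(\bx,t)=\lambda(t)+|\bx-\bp(t)|,\qquad
\ell(s)=\begin{cases}\log(1/s),&n=2,\\ 1,&n\ge3.\end{cases}
\]

\begin{theorem}\label{thm:main}
There are $\epsilon>0$ and $C$, depending only on $\Cone$, such that every flow satisfying Assumption \ref{ass} obeys the following estimates on $L(0)\cap B_{R/2}$. If $L(0)\cap B_R$ is disconnected, then $|\bH|\le C\omega/R$. Otherwise $\lambda<R/10$ and
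\begin{equation}\label{eq:main}
|\bH|\le C\,\frac\omega R+C\min\left\{\frac1R\sqrt{\frac{\omega}{\ell(\omega)}},\ \frac{\omega}{\lambda\,\ell(\lambda/R)}\right\}\Big(\frac\lambda\rho\Big)^{n-1}.
\end{equation}
In both cases, regardless of the size of the second fundamental form,
\begin{equation}\label{eq:sup}
|\bH|^2\le\frac C{R^2}\,\frac{\omega}{\ell(\omega)} .
\end{equation}
The same holds in normal coordinates about a point $x_0$ of any Calabi--Yau manifold $X$, provided $R\le\epsilon$. In that case $\epsilon$ and $C$ also depend on $(X,x_0)$.
\end{theorem}

For $n\ge3$, the second entry of the minimum replaces the factor $(R/\rho)^\alpha\rho^{-1}$ in \eqref{eq:SS} by $R^{-1}+(\lambda/\rho)^{n-2}\rho^{-1}$. The first entry has no counterpart in \eqref{eq:SS}, and it is what makes the estimate independent of the neck size. Although $\omega$ is measured on the whole ball, in applications it is controlled by the values of $\theta$ on outer annuli, as in Proposition \ref{prop:finite}.

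The estimate is sharp. In every dimension, the self-expanders of Joyce--Lee--Tsui \cite{JLT} attain \eqref{eq:sup}, the second entry of the minimum, and the exponent $n-1$ (Proposition \ref{prop:sharp}). The requirement that the flow continue for a time $R^2$ into the future cannot be dropped, in view of \cite{LO}. Nor can \eqref{ass:graph} simply be omitted, since \cite{JLT} contains nonminimal translators with arbitrarily small $\omega$, and these can be scaled down.

\begin{corollary}\label{cor:intro}
\leavevmode
\begin{enumerate}
\item (Proposition \ref{prop:finite}) If $n\ge2$ and the parabolic rescalings of a flow at time $T$ converge to $\Cone$, then $|\bH|=o((T-t)^{-1/2})$ on the neck.
\item (Corollary \ref{cor:K}) Every flow $L_K(t)$ of \cite{SSII}, including $L_2(t)$, has bounded mean curvature, and $|\bH|\le C(T-t)^{K/2-1}$ on its neck.
\item (Corollary \ref{cor:infinite}) If $n\ge2$ and an immortal flow converges to a special Lagrangian with transverse double points, then $\sup|\bH|\to0$.
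\end{enumerate}
\end{corollary}

Here is the idea behind \eqref{eq:sup}, for $n\ge3$ and $R=1$. Across a Lawlor neck of size $\lambda(t)$, the angle jumps by a multiple of $(\lambda^2)'$. Seen from the planes the neck is almost a point, so the jump should vary in time like a smooth solution of the heat equation. This suggests $|(\lambda^2)''|\le C\omega$. A positive function with this property on $(-1,1)$ obeys a Glaeser-type inequality \cite{Glaeser}, which gives $|\lambda'(0)|^2\le C\omega$. Finally, $|\lambda'|$ is comparable to $|\bH|$ on the neck.

Section \ref{sec:structure} derives the two-scale structure, about a moving centre, from Assumption \ref{ass}. Section \ref{sec:estimates} proves Theorem \ref{thm:main}, its main step being a bound for $\partial_t\theta$. Several ideas are borrowed. That a difference of angles drives the neck goes back to \cite{Neves} and is used quantitatively in \cite{LSS,LS}. Combining blow-up arguments with Liouville theorems on the neck follows \cite{STW,SS}. Lemma \ref{lem:annuli} is a three-annulus lemma in the manner of Simon \cite{Simon}. Blow-up limits are identified by the recent classification in \cite{LW,CQZ}, stated as Theorem \ref{thm:class}.

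\section{Structure at Small Scales}\label{sec:structure}

We work in $\C^n$ until Section \ref{sec:curved}. An \emph{admissible sequence} is a sequence of flows $L_i(t)$ satisfying Assumption \ref{ass} with $R=1$ and $\epsilon=\epsilon_i\to0$. We usually omit the index $i$, and we pass to subsequences freely. We write $a\lesssim b$ if $a\le Cb$ for all large $i$, with $C$ independent of $i$ and of the spacetime point, and $a\sim b$ if $a\lesssim b\lesssim a$. We write $a\ll b$ or $a=o(b)$ if $a/b\to0$ uniformly. Integrals and connectedness refer to the domain of the immersion. Let $P(\bx,t;r)=B_r(\bx)\times[t-r^2,t]$ and $P_r=P(\mathbf 0,0;r)$.

Since $\ReO$ restricts to $\cos\theta\,d\mu$, Stokes' theorem bounds the area of $L(t)$ and excludes closed components. The local monotonicity formula \cite[Chapter 4]{Ecker} then bounds the area ratios on compact subsets of $B_1\times(-1,1)$. The $L^2$ mean value inequality from the same chapter gives, for every subsolution $u\ge0$ of the heat equation and every $\kappa\in(0,1)$,
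\begin{equation}\label{eq:mv}
\sup_{P_{r/2}}u\le C\sup_{P_r\cap\{|\bx|\ge\kappa r\}}u+C\kappa^{n/2}\sup_{P_r}u,
\end{equation}
where $C$ depends only on the area ratios. Integrating $(\partial_t-\Delta)(\theta-\inf\theta)^2=-2|\bH|^2$ against the square of a cutoff function gives
\begin{equation}\label{eq:cacc}
\iint_K|\bH|^2\lesssim_K\omega^2\qquad\text{for compact }K\subset B_1\times(-1,1).
\end{equation}
Where the flow is the graph of $f(x,t)$ over a Lagrangian plane, with induced metric $g$ and with normal vectors identified with tangent vectors by $J$, we have
\begin{equation}\label{eq:graph}
f_t=g^{kl}f_{kl}=D\theta,\qquad\theta_t=g^{kl}\theta_{kl}.
\end{equation}
Subscripts denote derivatives in these coordinates, while $\partial_t$ is always taken along normal trajectories.

\begin{theorem}[\cite{LW,CQZ}]\label{thm:class}
Let $S$ be a locally integral $n$-cycle in $\C^n$ calibrated by $\ReO$. Suppose that $r^{-1}S\to[\cP_0]+[\cP_1]$ as currents and varifolds as $r\to\infty$. Then $S$ is a translate of $\Cone$ or of a Lawlor neck asymptotic to $\Cone$.
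\end{theorem}

This is \cite[Theorem 1.1]{LW} if the planes satisfy the Lawlor--Nance angle criterion with equality, which is automatic for $n\le3$. For the other pairs only translates of $\Cone$ occur, by \cite[Theorem 1.2]{CQZ}. Earlier versions for exact Lagrangians are in \cite{IJS,LS}.

For $n\ge3$ the neck is exact and unique up to dilation. For $n=2$ the necks are conics $\{\xi_1\xi_2=c\}$ in a rotated complex structure. The exact ones are those with $c$ on a certain real line, so there are two up to dilation. On an exact neck $\overline L$ centred at the origin there is a nonconstant harmonic function $\beta$ with
\[
J\nabla\beta=\bx^\perp,\qquad|\bx^\perp|=O(|\bx|^{1-n}).
\]

\begin{lemma}\label{lem:liouville}
A harmonic function $u$ on $\overline L$ with $|\nabla u|=O(|\bx|^{1-n})$ equals $\mu\beta$ plus a constant, for some $\mu\in\R$. If $n\ge3$, then $\beta$ has distinct limits $\beta_0,\beta_1$ on the two ends. If $n=2$, then $\beta$ has nonzero flux through the neck.
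\end{lemma}

\begin{proof}
If $n\ge3$, then $u$ has a limit on each end, and these two limits determine $u$ by the maximum principle. If $n=2$, then $\overline L$ is conformal to a flat cylinder on which $u$ has bounded gradient, so $u$ is an affine function of the axial coordinate. In both cases the space of such functions has dimension at most two, and it contains $1$ and $\beta$.
\end{proof}

\begin{lemma}\label{lem:compact}
Consider an admissible sequence, or parabolic blow-ups of it about points in a compact subset of $B_1\times(-1,1)$. A subsequence converges to a static calibrated cycle $S$: for every convergent sequence of times, the time slices converge to $S$ as currents and as Radon measures. The convergence is smooth in spacetime wherever $S$ is smooth with multiplicity at most one. The same applies to each connected component of the flows.
\end{lemma}

\begin{proof}
For a compactly supported $n$-form $\varphi$ we have $|\frac d{dt}\int_{L(t)}\varphi|\le\int|\bH||d\varphi|$. The time integral of the right side tends to zero by \eqref{eq:cacc}, which also holds after rescaling. The compactness theorem for integral currents thus gives a limit $S$ independent of time. Since $\ReO=\cos\theta\,d\mu$ and $\theta\to0$, lower semicontinuity of mass shows that $S$ is calibrated and that the area measures converge to its mass measure. Smooth convergence follows from White's regularity theorem \cite{White}.
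\end{proof}

The next lemma will be used three times. Let $\cA_j=\{2^j\le|x|\le2^{j+1}\}\subset\R^n$.

\begin{lemma}\label{lem:annuli}
There are $\eta_0>0$, $N$ and $C$, depending only on $n\ge2$, with the following property. Let $v$ be a $C^2$ solution of $a^{kl}v_{kl}=G$ on $\bigcup_{j_0\le j\le j_1}\cA_j$, where $|a-I|\le\eta_0$, and put $e_j=\osc_{\cA_j}Dv$. Let $W_j>0$ satisfy $2^j\sup_{\cA_j}|G|\le W_j$ for all $j$, and $e_j\le W_j$ for the first $N$ and the last $N$ indices. Suppose that, for all $j$, either
\begin{enumerate}
\item[(a)] $2^{-1/2}\le W_{j+1}/W_j\le2^{1/2}$, or
\item[(b)] $2^{1-n}\le W_{j+1}/W_j\le2^{1/2}$ and $\ 2^{j(1-n)}\big|\int_{|x|=2^j}\partial_rv\big|\le W_j+\eta_0e_j$,
\end{enumerate}
the same alternative holding for every $j$. Then $e_j\le CW_j$ for all $j$.
\end{lemma}

\begin{proof}
Suppose there is a counterexample with $N=C=\eta_0^{-1}=i$ for each $i$. An index maximizing $e_j/W_j$ is then not among the first or last $i$. Rescale so that this index is $0$ and $e_0=1$. Subtract an affine function so that $v$ and $Dv$ vanish at a point of $\cA_0$. Then $W_0\le1/i$ and $e_j\le W_j/W_0$. Hence $G\to0$ locally uniformly and
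\[
|Dv|\lesssim\max\{|x|^{1/2},|x|^{-\gamma}\},
\]
with $\gamma=\frac12$ in case (a) and $\gamma=n-1$ in case (b).

By the $W^{2,p}$ estimates for operators close to the Laplacian, a subsequence converges in $C^1_\loc(\R^n\setminus\{0\})$ to a harmonic function with $e_0=1$. In case (a) the limit is bounded near the origin. In case (b) its singular part is a multiple of the fundamental solution, and its flux is zero. In both cases the singularity is removable. The growth bound then forces the limit to be affine, contradicting $e_0=1$.
\end{proof}

We now obtain the two-scale structure. The main point is that the tangent planes of the two sheets cannot drift as the scale decreases.

\begin{proposition}\label{prop:structure}
An admissible sequence converges to $\Cone$ smoothly on compact subsets of $(B_1\setminus\{\mathbf0\})\times(-1,1)$. Along a subsequence, one of the following holds.
\begin{enumerate}
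\item\label{case:disc} Each $L_i(t)$ has two components, and these converge smoothly to $\cP_0$ and $\cP_1$.
\item\label{case:conn} Each $L_i(t)$ is connected. For every sequence $|t_i|\le\frac34$ we have $\lambda(t_i)\to0$ and $\bp(t_i)\to\mathbf0$. If $\mu_i=\lambda(t_i)$, the flows
\[
\mu_i^{-1}\big(L_i(t_i+\mu_i^2\tau)-\bp(t_i)\big)
\]
subconverge in $C^\infty_\loc(\C^n\times\R)$ to a translate of an exact Lawlor neck asymptotic to $\Cone$. If $\lambda(t_i)\ll\mu_i\ll1$, they converge to $\Cone$ in $C^\infty_\loc((\C^n\setminus\{\mathbf0\})\times\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A limit given by Lemma \ref{lem:compact} agrees with $\Cone$ on $B_1\setminus\overline B_{1/2}$. Extending it by $\Cone$ and applying Theorem \ref{thm:class} shows that it equals $\Cone$. The number of components of $L_i(t)$ is one or two, and it is independent of $t$ because the flow is transverse to $\partial B_{3/4}$. If there are two, the constancy theorem shows that their limits are $\cP_0$ and $\cP_1$, and Lemma \ref{lem:compact} gives \eqref{case:disc}.

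Assume that $L_i(t)$ is connected, and write $\lambda_i=\lambda(t_i)$. We use the following elementary fact.
\begin{itemize}
\item[($*$)] If $|\bA|\le1$ on a proper immersion in $B_1$, then the tangent plane varies by $O(c)$ on each component of the preimage of $B_c$, for small $c$.
\end{itemize}
If $\lambda_i$ did not tend to zero, ($*$) would show that the two sheets are not joined near the origin, contrary to connectedness. So $\lambda_i\to0$, and therefore $\bp(t_i)\to\mathbf0$. Translate $(\bp(t_i),t_i)$ to $(\mathbf0,0)$.

Fix a small $\eta>0$. Call $r$ \emph{good} if the flow rescaled by $r^{-1}$ consists, in $(B_{1/\eta}\setminus B_\eta)\times[-\eta^{-2},0]$, of two graphs over $\cP_0$ and $\cP_1$ with $C^6$ norm at most $\eta$. Fix $r_*=\eta/10$, and let $r_i$ be the infimum of those $r\ge\lambda_i$ for which all scales in $[r,r_*]$ are good. Then $r_i\to0$. Put
\[
K_r=\{r/2\le|\bx|\le4r,\ -16r^2\le t\le-r^2/4\},\qquad
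\mathcal D(r)=\osc_{P_{8r}}\theta-\osc_{P_{r/8}}\theta .
\]

\begin{claim}\label{claim:harnack}
If $r$ is good, the oscillation of $\theta$ on each of the two sheets in $K_r$ is $\lesssim\mathcal D(r)$.
\end{claim}
\begin{claimproof}
Let $u\ge0$ solve the heat equation in $P_{8r}$, and let $b$ be the smaller of the suprema of $u$ over the two sheets in $K_r$. Fix $\kappa$ with $C\kappa^{n/2}\le\frac12$ in \eqref{eq:mv}. We may assume that $\eta$ is much smaller than $\kappa$. The parabolic Harnack inequality on each sheet gives $u\ge cb$ on $P_{r/4}\cap\{|\bx|\ge\kappa r/4\}$, with $c=c(\kappa)>0$. Applying \eqref{eq:mv} to $(cb-u)_+$ yields $u\ge cb/2$ on $P_{r/8}$.

Now take for $u$ the functions $\sup_{P_{8r}}\theta-\theta$ and $\theta-\inf_{P_{8r}}\theta$. Their infima over $P_{r/8}$ add up to $\mathcal D(r)$. So each is $\lesssim\mathcal D(r)$ on one of the sheets in $K_r$. If these sheets are different, the claim follows. If they are the same, adding the two bounds gives $\osc_{P_{8r}}\theta\lesssim\mathcal D(r)$, and the claim follows again.
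\end{claimproof}

Let $f$ be the graph function of one sheet, and set $v(x)=f(x,-|x|^2)$ for $r_i\le|x|\le r_*$. By \eqref{eq:graph}, interior estimates for $\theta$, and Claim \ref{claim:harnack}, on $\cA_j$ we have
\[
|x|\,|g^{kl}v_{kl}|\lesssim|x||f_t|+|x|^2|Df_t|+|x|^3|f_{tt}|\lesssim\mathcal D(2^j),
\qquad|Dv-Df|\lesssim\omega .
\]
The sum of the $\mathcal D(2^j)$ telescopes and is $\lesssim\omega$. Also $Dv\to0$ on each fixed annulus. Apply Lemma \ref{lem:annuli}(a) to the components of $v$, with $W_j$ a multiple of
\[
(r_i2^{-j})^{1/2}+\epsilon_i'\,2^{j/2}+\sum_k2^{-|j-k|/2}\,\mathcal D(2^k),
\]
where $\epsilon_i'\to0$ slowly and $k$ ranges over the same indices as $j$. Summing the resulting bounds for $e_j$ inward from the outermost annulus gives
\begin{equation}\label{eq:nodrift}
|Df(x,-|x|^2)|\lesssim(r_i/|x|)^{1/2}+o(1)\qquad\text{for }r_i\le|x|\le r_* .
\end{equation}
Moreover $|f|\lesssim|x|$. All blow-up limits are static by Lemma \ref{lem:compact}. Hence \eqref{eq:nodrift} shows that the limit at any scale $r_i\ll\mu_i\ll1$ is $\Cone$, and that the limit $S$ at scale $r_i$ has blow-down $\Cone$. Theorem \ref{thm:class} applies to $S$.

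Suppose $S=\Cone+\mathbf y$ with $\mathbf y\ne\mathbf0$. Then the convergence is smooth near the origin, so $r_i/\lambda_i=r_i|\bA|(\mathbf0,0)\to0$. This contradicts $r_i\ge\lambda_i$.

Suppose $S=\Cone$. Then all scales in $[r_i/2,r_i]$ are eventually good, so $r_i=\lambda_i$. By ($*$), the two sheets are not joined inside $B_{cr_i}$. They are not joined outside this ball either, which contradicts connectedness.

So $S$ is a translate of a Lawlor neck, and the convergence is smooth. It follows that $r_i\sim\lambda_i$. If $n=2$, the waist of the neck is homologous in $L_i(t_i)$ to a boundary circle, so $S$ is exact by Assumption \ref{ass}\eqref{ass:exact}.
\end{proof}

We record the uniform consequences of case \eqref{case:conn}, valid for $|t|\le\frac34$ and in $B_{3/4}$. Each follows by contradiction from the proposition. First, $L(t)$ is diffeomorphic to $S^{n-1}\times\R$. Second, for every $\eta>0$ there is a $\Lambda$ such that $L(t)\setminus B_{\Lambda\lambda}(\bp)$ consists of two graphs over $\bp+\cP_0$ and $\bp+\cP_1$ with gradient at most $\eta$. We call these the \emph{sheets}. Third, in $P(\bx,t;c\rho)$ the flow is a single graph with scale-invariant bounds on all derivatives. Interior estimates for the linear equations satisfied by $\theta$ and $\bH$ therefore give
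\begin{equation}\label{eq:interior}
\rho|\bA|\lesssim1,\qquad\rho|\bH|\lesssim\omega,\qquad
\rho^k|\nabla^k\bH|\lesssim_k\sup_{P(\bx,t;c\rho)}|\bH| .
\end{equation}
Finally, if $n=2$, continuity in $t$ shows that only one of the two exact necks occurs for each large $i$. After passing to a subsequence, we may thus assume in every dimension that all limits at scale $\lambda$ are translates of one neck $\overline L$, which has $\max|\bA|=1$.

\section{Estimates at Small Scales}\label{sec:estimates}

Until the proof of Theorem \ref{thm:main}, we consider an admissible sequence in case \eqref{case:conn} of Proposition \ref{prop:structure}, and we assume that
\begin{equation}\label{eq:h}
|\bH|\le h\quad\text{on }B_{3/4}\times[-\tfrac12,\tfrac12],\qquad\text{where }0<h=h_i\to0 .
\end{equation}

\begin{lemma}\label{lem:motion}
For $|s|,|t|\le\frac13$, the function $\lambda$ is Lipschitz, and
\begin{gather}
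|\lambda'|\lesssim h,\qquad|\bp(s)-\bp(t)|\lesssim\lambda(t)+h|s-t|,\label{eq:motion}\\
|\bA|^2\lesssim\lambda\rho^{-3}+o(1)\rho^{-1}\quad\text{in }B_{3/4}.\label{eq:decay}
\end{gather}
In particular, $\int_{L(t)\cap B_{3/4}}|\bA|^2\lesssim1$.
\end{lemma}

\begin{proof}
Since $\partial_t\bA=\nabla^2\bH+\bA*\bA*\bH$, \eqref{eq:interior} gives $|\partial_t|\bA||\lesssim h\lambda^{-2}$ in $B_{1/2}$. Hence $|\lambda'|\lesssim h$.

Suppose $|s-t|\le c\lambda(t)/h$ with $c$ small. The point of $L$ located at $\bp(t)$ at time $t$ moves by at most $c\lambda(t)$, and at time $s$ it still has $|\bA|\ge1/(2\lambda(t))$. As $\rho|\bA|\lesssim1$, this gives $|\bp(s)-\bp(t)|\lesssim\lambda(t)$. A general time interval splits into such steps. Each full step contributes $O(h)$ times its length, and the last step contributes $O(\lambda(t)+h|s-t|)$. This proves \eqref{eq:motion}.

At a fixed time, each sheet satisfies $g^{kl}f_{kl}=D\theta=O(h)$ on $\Lambda\lambda\le|x|\le\frac14$. Apply Lemma \ref{lem:annuli}(a) with $W_j$ a multiple of $(\lambda2^{-j})^{1/2}+\epsilon_i'2^{j/2}$, where $\epsilon_i'\ge h$ tends to zero slowly. Schauder estimates and \eqref{eq:interior} then give $\rho|\bA|\lesssim(\lambda/\rho)^{1/2}+o(1)\rho^{1/2}$ there. Near the neck this bound follows from \eqref{eq:interior}, and in the rest of $B_{3/4}$ from smooth convergence to $\Cone$.
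\end{proof}

Write $z=\partial_t\theta=\Delta\theta$. Interior estimates only give $|z|\lesssim h/\rho$. The following much stronger bound is the main estimate.

\begin{proposition}\label{prop:z}
For $|t|\le\frac14$, on $L(t)\cap\overline B_{1/2}$,
\[
|z|\lesssim\omega+h\sqrt\omega+h^2\cdot
\begin{cases}\sqrt{\log(2/\rho)},&n=2,\\[2pt](\lambda/\rho)^{1/4}+o(1),&n\ge3.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $B=\langle\bH,\bA\rangle$, so that $\partial_tg=-2B$ and $\partial_td\mu=-|\bH|^2d\mu$. Put
\[
Y=2B(\nabla\theta)-|\bH|^2\nabla\theta,\qquad|Y|\lesssim h^2|\bA| .
\]
For any function $\phi$ whose gradient has compact support,
\begin{equation}\label{eq:variation}
\frac d{dt}\int\langle\nabla\theta,\nabla\phi\rangle
=\int\langle\nabla z+Y,\nabla\phi\rangle+\langle\nabla\theta,\nabla\partial_t\phi\rangle .
\end{equation}
Differentiating $\int z\phi=-\int\langle\nabla\theta,\nabla\phi\rangle$ for compactly supported, time-independent $\phi$ therefore gives
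\begin{equation}\label{eq:z}
(\partial_t-\Delta)z=\operatorname{div}Y+|\bH|^2z .
\end{equation}

Fix a point $(\bx_0,t_0)$ as in the statement, and let $\lambda_0,\rho_0$ be the values of $\lambda,\rho$ there. For a spacetime cutoff function $\zeta$,
\[
\frac d{dt}\int|\nabla\theta|^2\zeta^2
=\int-2z^2\zeta^2-4z\zeta\langle\nabla\theta,\nabla\zeta\rangle+\zeta^2\langle Y,\nabla\theta\rangle+|\nabla\theta|^2\partial_t\zeta^2 .
\]
By \eqref{eq:cacc}, Lemma \ref{lem:motion} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eq:zL2}
\iint_{P(\bx_0,t_0;1/10)}z^2\lesssim\omega^2+h^2\omega .
\end{equation}

Now let $\zeta$ be a cutoff function for $P(\bx_0,t_0;\frac1{10})$ which equals $1$ on $P(\bx_0,t_0;\frac1{20})$. Put
\[
\sigma=t_0-t,\qquad\Gamma=(4\pi\sigma)^{-n/2}e^{-|\bx-\bx_0|^2/4\sigma},\qquad
\mathcal N(t)=\int z^2\zeta^2\Gamma .
\]
Huisken's formula \cite{Huisken90} gives $\mathcal N'\le\int\Gamma\,(\partial_t-\Delta)(z^2\zeta^2)$. Insert \eqref{eq:z}, integrate the term $\operatorname{div}Y$ by parts, and absorb all terms containing $\nabla z$ into $-2\zeta^2|\nabla z|^2\Gamma$. Since $\Gamma$ is bounded where $\zeta$ is not locally constant, we get
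\[
\mathcal N'\lesssim\mathcal N+\int z^2+h^4\int|\bA|^2\Gamma
+h^2\mathcal N^{1/2}\Big(\int|\bA|^2\frac{|\bx-\bx_0|^2}{\sigma^2}\,\Gamma\Big)^{1/2}.
\]
Here and in the rest of the proof, integrals are restricted to $B_{1/10}(\bx_0)$. Define
\[
E(r)=\sup_{0\le\sigma\le r^2}r^{2-n}\int_{B_r(\bx_0)}|\bA|^2,\qquad
E_1(r)=\sup_{0\le\sigma\le r^2}r^{-n}\int_{B_r(\bx_0)}|\bA|^2|\bx-\bx_0|^2\le E(r).
\]
Decompose the last two integrals in the inequality for $\mathcal N'$ over the dyadic shells of radii $2^k\sqrt\sigma$, and integrate in time. Since $\mathcal N$ vanishes initially and $\lim_{t\to t_0}\mathcal N\ge z(\bx_0,t_0)^2$, Gronwall's inequality and \eqref{eq:zL2} give
\begin{equation}\label{eq:zpoint}
z(\bx_0,t_0)^2\lesssim\omega^2+h^2\omega+h^4\int_0^{1/5}E\,\frac{dr}r+h^4\Big(\int_0^{1/5}E_1^{1/2}\,\frac{dr}r\Big)^2 .
\end{equation}

It remains to estimate $E$ and $E_1$. By \eqref{eq:motion}, on $P(\bx_0,t_0;r)$ we have
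\[
\lambda\le\lambda_0+Chr^2,\quad\rho\lesssim\rho_0+r,\quad\rho_0\lesssim\rho+r,\quad|\bx-\bx_0|\le\rho+C(\rho_0+r^2).
\]
We combine these with \eqref{eq:decay} and the area ratio bounds. If $r\le c\rho_0$, then $\rho\sim\rho_0$, and so
\[
E(r)\lesssim(r/\rho_0)^2\big(\lambda_0/\rho_0+o(1)\big).
\]
If $r\ge c\rho_0$ and $n\ge3$, we use $\lambda\rho^{-3}\le\lambda^{1/2}\rho^{-5/2}$ to obtain
\[
E(r)\lesssim(\lambda_0/r)^{1/2}+o(1)r^{1/2}.
\]
If $r\ge c\rho_0$ and $n=2$, then $E(r)\lesssim1$ and
\[
E_1(r)\lesssim\sup_{0\le\sigma\le r^2}r^{-2}\int_{B_r(\bx_0)}\rho^2|\bA|^2+(\rho_0/r+r)^2\lesssim\rho_0/r+r .
\]
Substituting these bounds into \eqref{eq:zpoint} proves the proposition.
\end{proof}

Proposition \ref{prop:z} lets us treat $\theta$ as almost harmonic on each time slice. Set
\[
m(t)=\max_{L(t)\cap\overline B_{1/2}}|\bH|,\qquad
\delta(t)=\omega+\max_{L(t)\cap\overline B_{1/2}}\rho^{1/2}|z|,\qquad c_0=\max_{\overline L}|\bx^\perp|>0 .
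\]
By Proposition \ref{prop:z},
\begin{equation}\label{eq:delta}
\delta(t)\lesssim\omega+h^2\qquad\text{for }|t|\le\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:slice}
The following hold at times $|t|\le\frac14$.
\begin{enumerate}
\item\label{slice:decay} $|\bH|\lesssim m(\lambda/\rho)^{n-1}+\delta$ on $L(t)\cap B_{1/2}$.
\item\label{slice:neck} Suppose that $m\lesssim b$ and $\delta\ll b$ along a sequence of times, for some $b=b_i>0$. Identify $\lambda^{-1}(L(t)-\bp)$ with its limit, a translate of $\overline L$. Then, along a subsequence and for some $\mu\in\R$,
\[
\frac{\theta-\mathrm{const}}{b\lambda}\to\mu\beta\quad\text{in }C^1_\loc(\overline L),\qquad\frac mb\to c_0|\mu| .
\]
If $b=h$ and $\lambda$ is differentiable at these times, then $\mu=\lim\lambda'/h$.
\item\label{slice:cap} $m\lesssim\delta+\omega/(\lambda\,\ell(\lambda))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{slice:decay} By \eqref{eq:interior} it suffices to work on a sheet, over $\Lambda\lambda\le|x|\le\frac18$. The coordinate functions of $\C^n$ have bounded Laplacian on $L(t)$, so
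\[
|g^{kl}\theta_{kl}|\lesssim\delta|x|^{-1/2}+|D\theta| .
\]
Let $l$ be the first-order Taylor polynomial of $\theta$ at a point of $\cA_j$, regarded as an affine function on $\C^n$. The flux of $\theta-l$ through $|x|=\Lambda\lambda$ in the induced metric is $O(m\lambda^{n-1})$. By the divergence theorem, its flux through $|x|=2^j$ is
\[
O\big(m\lambda^{n-1}+\delta\,2^{j(n-1/2)}+2^{jn}|Dl|\big).
\]
This differs from the Euclidean flux of $\theta-l$ by at most $\eta_02^{j(n-1)}\osc_{\cA_j}D\theta$, if $\Lambda$ is large. The Euclidean flux of $l$ is zero. Hence Lemma \ref{lem:annuli}(b) applies to $v=\theta$, with a multiple of any admissible weight that dominates
\[
m(\lambda2^{-j})^{n-1}+\delta\,2^{j/2}+2^j\sup_{\cA_j}|D\theta| .
\]
The conditions at the inner and outer ends hold because $|D\theta|\lesssim m$ and $|D\theta|\lesssim\omega$ there, respectively.

By \eqref{eq:interior}, we may first use the weight $m(\lambda2^{-j})^{n-1}+\delta$. Summing inward gives $|D\theta|\lesssim m(\lambda/\rho)^{n-1}+\delta\log(1/\rho)$. With this bound we may use the weight $m(\lambda2^{-j})^{n-1}+\delta2^{j/2}$, and summing again proves \eqref{slice:decay}.

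\eqref{slice:neck} On the rescaled slice, $\theta/(b\lambda)$ has bounded gradient and its Laplacian is $O(\delta\lambda^{1/2}/b)$. After subtracting constants, it subconverges in $C^1_\loc$ to a harmonic function. By \eqref{slice:decay} and Lemma \ref{lem:liouville}, we may take the limit to be $\mu\beta$. Thus $\bH/b\to\mu\bx^\perp$, and \eqref{slice:decay} gives $m/b\to c_0|\mu|$.

If $b=h$, the convergence is smooth by \eqref{eq:interior}. At a time of differentiability, $(1/\lambda)'$ equals $\partial_t|\bA|$ at $\bp$. The first variation of $|\bA|$ on $\overline L$ in the direction $\mu\bx^\perp$ is $-\mu|\bA|-\mu\langle\bx,\nabla|\bA|\rangle$, which equals $-\mu$ at a maximum point. Scaling back gives $\lambda'=(\mu+o(1))h$.

\eqref{slice:cap} For $n\ge3$ this is part of \eqref{eq:interior}, so let $n=2$. Fix $t$, and put $\lambda_0=\lambda(t)$, $\ell_0=\ell(\lambda_0)$ and $r=|\bx-\bp(t)|$. Let
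\[
\psi=\chi(\log r/\log\lambda_0),
\]
where $\chi$ is a fixed cutoff function equal to $1$ on $(-\infty,\frac23]$ and to $0$ on $[\frac56,\infty)$. For later use we allow any time $|s|\le\frac14$ at which $\lambda(s)\sim\lambda_0$ and $|\bp(s)-\bp(t)|\lesssim\lambda_0$. Let $\Sigma_s$ be the part of the sheet of $L(s)$ over $\cP_0$ where $\lambda_0^{5/6}\le r\le\lambda_0^{2/3}$. On it,
\[
\Delta\log r=2r^{-4}|(\bx-\bp(t))^\perp|^2+r^{-2}\langle\bH,\bx-\bp(t)\rangle\ge-1/r .
\]
The integral of $\Delta\log r$ over $\Sigma_s$ is a bounded boundary term, so $\int_{\Sigma_s}|\Delta\log r|\lesssim1$. As $\int_{\Sigma_s}r^{-2}\lesssim\ell_0$, we obtain
\begin{equation}\label{eq:psi}
\int_{\Sigma_s}|\Delta\psi|+|\nabla\psi|^2+|D\psi|\lesssim1/\ell_0 ,
\end{equation}
where $D\psi$ is the ambient gradient.

Let $Q(s)=\int_{\Sigma_s}\langle\nabla\theta,\nabla\psi\rangle$. Let $q(s)$ be the outward flux of $\theta$ through the circle $|\bx-\bp(s)|=\Lambda\lambda(s)$ on the same sheet. Moving the derivative onto $\psi$, and then onto $\theta$, gives
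\begin{equation}\label{eq:Q}
|Q(s)|\lesssim\omega/\ell_0,\qquad
|Q(s)-q(s)|\lesssim\int_{\{r\le\lambda_0^{2/3}\}}|z|\lesssim\delta(s)\lambda_0 .
\end{equation}
If \eqref{slice:cap} failed along a subsequence, then \eqref{slice:neck} with $b=m$ and Lemma \ref{lem:liouville} would give $|q(t)|\sim m\lambda_0\gg\delta\lambda_0+\omega/\ell_0$. This contradicts \eqref{eq:Q}.
\end{proof}

The next result is where the existence of the flow at later times is used.

\begin{proposition}\label{prop:key}
If \eqref{eq:h} holds and $\omega\ll h^2\ell(h)$, then $m(0)\ll h$.
\end{proposition}

\begin{proof}
Suppose instead that $m(0)\sim h$ along a subsequence. By continuity, there is a time $t_0=o(1)$ at which $\lambda$ is differentiable and $m(t_0)\sim h$. Put $\lambda_0=\lambda(t_0)$. By \eqref{eq:delta}, $\delta\ll h$ at all times $|t|\le\frac14$. So Lemma \ref{lem:slice}\eqref{slice:neck} applies with $b=h$ along every sequence of such times, and $|\lambda'(t_0)|\sim h$. Lemma \ref{lem:slice}\eqref{slice:cap} gives $\lambda_0\ell(\lambda_0)\lesssim\omega/h\ll h\ell(h)$, and hence $\lambda_0\ll h$.

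By \eqref{eq:motion}, the functions
\[
\tau\longmapsto\lambda(t_0+\tau\lambda_0/h)/\lambda_0
\]
are uniformly Lipschitz on intervals that exhaust $\R$. They subconverge to a Lipschitz function $\hat\lambda:\R\to[0,\infty)$ with $\hat\lambda(0)=1$. We may also assume that $2\lambda'(t_0)/h\to k\ne0$.

\begin{claim}\label{claim:linear}
Let $I\ni0$ be a compact interval on which $\hat\lambda>0$. Then
\[
\lambda\lambda'(t)-\lambda\lambda'(t_0)=o(h\lambda_0),
\]
uniformly over the times $t\in t_0+(\lambda_0/h)I$ at which $\lambda$ is differentiable.
\end{claim}
\begin{claimproof}
Constants may depend on $I$. During this time interval, whose length is $O(\lambda_0/h)$, we have $\lambda\sim\lambda_0$ and $|\bp(t)-\bp(t_0)|\lesssim\lambda_0$. Points of $L$ move by $O(\lambda_0)$.

\underline{\textit{Case 1: $n\ge3$.}}
Fix a large $\Lambda$. Choose $y_0,y_1\in L$, one on each sheet, at distance $\Lambda\lambda_0$ from $\bp(t_0)$ at time $t_0$. They stay on their sheets, with $\rho\sim\Lambda\lambda_0$. Let $j(t)=\theta(y_0,t)-\theta(y_1,t)$. Since $\omega\ll h^2$, Proposition \ref{prop:z} gives
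\[
|j(t)-j(t_0)|\lesssim\big(\Lambda^{-1/4}+o(1)\big)h\lambda_0 .
\]
On the other hand, Lemmas \ref{lem:slice}\eqref{slice:neck} and \ref{lem:liouville} give
\[
j=(\beta_0-\beta_1)\lambda\lambda'+\big(O(\Lambda^{2-n})+o(1)\big)h\lambda_0
\]
at both $t$ and $t_0$, with $\beta_0\ne\beta_1$. Let $i\to\infty$ and then $\Lambda\to\infty$.

\underline{\textit{Case 2: $n=2$.}}
Define $\psi$, $Q$ and $q$ as in the proof of Lemma \ref{lem:slice}\eqref{slice:cap}, based at the time $t_0$. We have $\ell_0=\ell(\lambda_0)\ge\ell(h)\to\infty$, so Proposition \ref{prop:z} gives $|z|\ll h^2\ell_0$. By \eqref{eq:variation},
\[
Q'=-\int_{\Sigma_t}z\big(\Delta\psi+\langle D\psi,\bH\rangle\big)+\int_{\Sigma_t}\langle Y,\nabla\psi\rangle .
\]
Using \eqref{eq:psi} and $\int|\bA|^2\lesssim1$, we find
\[
|Q'|\lesssim\ell_0^{-1}\sup|z|+h^2\ell_0^{-1/2}\ll h^2 .
\]
Together with \eqref{eq:Q}, this gives $q(t)-q(t_0)=o(h\lambda_0)$. By Lemma \ref{lem:slice}\eqref{slice:neck}, $q$ equals $\lambda\lambda'$ times the nonzero flux of $\beta$, up to an error $o(h\lambda_0)$.
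\end{claimproof}

By Claim \ref{claim:linear}, $\hat\lambda(\tau)^2=1+k\tau$ on the component of $\{\hat\lambda>0\}$ containing $0$. By continuity, this component is the half-line $\{1+k\tau>0\}$. But $\sqrt{1+k\tau}$ is not Lipschitz near $\tau=-1/k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in $\C^n$]
By scaling and contradiction, it suffices to prove the estimates along a subsequence of any admissible sequence, with constants independent of $i$. We may assume $\omega>0$. In case \eqref{case:disc} of Proposition \ref{prop:structure}, the interior gradient estimate gives $|\bH|\lesssim\omega$. So assume case \eqref{case:conn}, and put $\Phi=\omega/\ell(\omega)$. Note that $\omega^2\ll\Phi\le\omega$.

We first show that
\begin{equation}\label{eq:supbound}
\max_{|t|\le1/2}m(t)^2\lesssim\Phi .
\end{equation}
Suppose not. Let $t_i$ maximize $(\frac34-|t|)m(t)^2$ on $[-\frac34,\frac34]$, and put $d=\frac34-|t_i|$ and $M=m(t_i)$. Then $dM^2\gg\Phi$ along a subsequence, and $m\le2M$ for $|t-t_i|\le d/2$. Define $r$ and $h$ by
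\[
r^2=\min\{d/2,\ \sqrt\Phi/M^2,\ \sqrt\Phi/M\},\qquad h=2Mr .
\]
Then $r\to0$, $h\to0$ and $h^2\gg\Phi$. The last relation implies $\omega\ll h^2\ell(h)$. This is clear for $n\ge3$. For $n=2$ it is clear when $\omega\le h^2$, and otherwise $\ell(\omega)\le2\ell(h)$.

By \eqref{eq:interior}, at the point where $m(t_i)$ is attained we have
\[
\lambda(t_i)\le\rho\lesssim\omega/M=2\omega r/h\ll r .
\]
By Proposition \ref{prop:structure}, the flows $r^{-1}(L_i(t_i+r^2t)-\bp(t_i))$, restricted to $B_1\times(-1,1)$, form a connected admissible sequence. They satisfy \eqref{eq:h} and $m(0)=h/2$, and their angle oscillation is at most $\omega$. This contradicts Proposition \ref{prop:key} and proves \eqref{eq:supbound}.

By \eqref{eq:supbound} and \eqref{eq:interior}, the original sequence satisfies \eqref{eq:h} with $h=C\sqrt\Phi$. Then \eqref{eq:delta} gives $\delta(0)\lesssim\omega$. Lemma \ref{lem:slice}\eqref{slice:cap} and \eqref{eq:supbound} give
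\[
m(0)\lesssim\omega+\min\Big\{\sqrt\Phi,\ \frac\omega{\lambda\ell(\lambda)}\Big\}.
\]
Inserting this into Lemma \ref{lem:slice}\eqref{slice:decay} proves \eqref{eq:main}, and \eqref{eq:sup} follows.
\end{proof}

\subsection{Curved Ambient Spaces}\label{sec:curved}
We now complete the proof of Theorem \ref{thm:main} in a Calabi--Yau manifold. Since $R_i\le\epsilon_i\to0$, the rescaled ambient structures converge smoothly on $B_1$ to the flat one. We enlarge the class of admissible sequences to allow any such ambient structures. This class is preserved by our rescalings, and all limits lie in $\C^n$. Exactness refers to a primitive of the K\"ahler form on the ball. The local area bounds, the mean value inequality and White's theorem hold as before. The identities \eqref{eq:variation} and \eqref{eq:z} are unchanged. Four computations change.

\begin{enumerate}
\item In \eqref{eq:graph}, we now have $f_t=g^{kl}f_{kl}+o(1)$, and $f_t$ is a smooth matrix function of $(x,f,Df)$ times $D\theta$. The equation for $\theta$ gains a small drift. In Proposition \ref{prop:structure} and Lemma \ref{lem:motion}, this adds $o(1)2^j$ to $2^j|G|$, which is covered by the term $\epsilon_i'2^{j/2}$ in the weights. Lemma \ref{lem:slice}\eqref{slice:decay} used only that the coordinate functions have bounded Laplacian.

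\item The formula for $\partial_t\bA$ gains a term $\mathrm{Rm}*\bH$. This is $o(h)$, so it does not affect Lemma \ref{lem:motion} or Lemma \ref{lem:slice}\eqref{slice:neck}.

\item In Proposition \ref{prop:z}, let $d$ be the distance from $\bx_0$, and take
\[
\Gamma=(4\pi\sigma)^{-n/2}e^{-b(\sigma)d^2},\qquad b(\sigma)=\tfrac14(e^\sigma-1)^{-1}.
\]
Then $b'=-4b^2-b$, and $\operatorname{tr}_LD^2d^2\ge2n-d^2$ for large $i$. Hence
\[
\partial_t\Gamma+\operatorname{tr}_LD^2\Gamma+|D^\perp\Gamma|^2/\Gamma\le\big(\tfrac n{2\sigma}-2nb\big)\Gamma\le C\Gamma ,
\]
where $\partial_t\Gamma$ is taken at a fixed ambient point. So Huisken's formula gains a term $C\mathcal N$, which is already allowed for.

\item In the definition of $\psi$, let $r$ be the geodesic distance from $\bp(t)$. Then $\Delta\log r\ge-C/r$, which suffices for \eqref{eq:psi}.
\end{enumerate}
The rest of the proof is unchanged.\qed

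\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
For every $n\ge2$ there is a pair $\Cone$ with the following property. For all large $R$ and all $0<a\le1/(4R^2)$, there is a connected flow satisfying Assumption \ref{ass}, with $\epsilon\to0$ as $R\to\infty$, such that on $L(0)\cap B_{R/2}$
\[
\lambda\sim1,\qquad\omega\sim a\,\ell(1/R),\qquad
|\bH|\sim\frac\omega{\lambda\,\ell(\lambda/R)}\Big(\frac\lambda\rho\Big)^{n-1}.
\]
If $a=1/(4R^2)$, then also $\max|\bH|^2\sim R^{-2}\omega/\ell(\omega)$. The implied constants depend only on $n$.
\end{proposition}

\begin{proof}
Put
\[
U(y)=\frac{(1+y^2)^ne^{ay^2}-1}{y^2},\qquad
\phi(y)=\int_0^y\frac{ds}{(1+s^2)\sqrt{U(s)}} .
\]
By \cite[Theorem C]{JLT}, the Lagrangian
\[
E_a=\big\{\sqrt{1+y^2}\,e^{\sqrt{-1}\,\phi(y)}x:\ y\in\R,\ x\in S^{n-1}\subset\R^n\big\}
\]
satisfies $\bH=a\bx^\perp$ and has angle $\theta=n\phi+\arg(y+\sqrt{-1}\,U^{-1/2})$. Differentiating gives $d\theta/dy=-aU^{-1/2}$. The Lagrangian $E_a$ is exact, and it converges to the Lawlor neck $E_0$ as $a\to0$. Apply a unitary map so that $E_0$ has phase zero, and let $\Cone$ be its asymptotic cone.

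The flow $L(t)=\sqrt{1+2at}\,E_a$ is smooth for $|t|<R^2$. Inside $B_R$ we have $ay^2\le\frac12$, so $U\sim(1+y^2)^{n-1}$. There $\rho\sim1+|y|$, and $y$ is comparable to arclength along the profile curve. It follows that $\lambda\sim1$, that $|\bH|\sim a\rho^{1-n}$, and that
\[
\omega\sim a\int_0^R(1+y)^{1-n}\,dy\sim a\,\ell(1/R).
\]
Where $|y|\sim R$, we have $|y\phi'(y)|\to0$ and $\phi(y)$ tends to the limiting angles of $E_0$ as $R\to\infty$. This gives Assumption \ref{ass}. Finally, if $a=1/(4R^2)$, then $\ell(\omega)\sim\ell(1/R)$, and so $R^{-2}\omega/\ell(\omega)\sim a^2$.
\end{proof}

\section{Applications}

We now deduce Corollary \ref{cor:intro} from \eqref{eq:sup}. To verify Assumption \ref{ass}\eqref{ass:exact}, we use the fact that the integral of a primitive of the K\"ahler form over a continuously varying loop in $L(t)$ is independent of $t$. This holds because $\bH=J\nabla\theta$ is a Hamiltonian vector field.

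\subsection{Finite-Time Singularities}

\begin{proposition}\label{prop:finite}
Let $n\ge2$, and let $L(t)$, $t<T$, be a smooth, properly immersed, zero-Maslov LMCF near the origin, with bounded Lagrangian angle and area ratios. Suppose that, as $t\to T$ and on compact subsets of $\overline B_1\setminus\{\mathbf0\}$, the rescalings $(T-t)^{-1/2}L(t)$ converge to $\Cone$ in $C^1$ with multiplicity one, and their angles tend to $0$. Then
\[
\sup_{L(t)\cap B_{\sqrt{T-t}/4}}|\bH|=o\big((T-t)^{-1/2}\big).
\]
Suppose in addition that, for some $\gamma>0$ and every $\kappa\in(0,1)$, we have $|\theta|\le C_\kappa(T-t)^\gamma$ where $\kappa\sqrt{T-t}\le|\bx|\le\sqrt{T-t}$. Then this supremum is $O((T-t)^{(\gamma-1)/2})$.
\end{proposition}

\begin{proof}
Let $w(t)$ be the supremum of $|\theta|$ on $L(t)\cap B_{\sqrt{T-t}}$, and let $w_\kappa(t)$ be its supremum over the part where $|\bx|\ge\kappa\sqrt{T-t}$. By \eqref{eq:mv}, for small $\kappa$,
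\[
w(t)\le C\sup_{2t-T\le s\le t}w_\kappa(s)+C\kappa^{n/2}\sup_{2t-T\le s\le t}w(s).
\]
Hence $w(t)\to0$. Under the additional hypothesis, choose $\kappa$ with $C\kappa^{n/2}2^\gamma\le\frac12$. Dividing by $(T-t)^\gamma$ and absorbing the last term on compact time intervals gives $w(t)\le C(T-t)^\gamma$.

If $n=2$, the period of the circle of radius $\frac12\sqrt{T-t}$ on either sheet is constant in time and is $O(T-t)$, so it vanishes. Thus Assumption \ref{ass} holds about each late time $t$, with $R=\frac12\sqrt{T-t}$. Both conclusions follow from \eqref{eq:sup}.
\end{proof}

For surfaces, the first conclusion complements the lower bound of \cite{LO}, which shows that the exponent $\frac12$ cannot be decreased.

\begin{corollary}\label{cor:K}
Let $n\ge4$ and $K\ge2$, or let $n=3$ and $K\in\{2,3,4\}$. The flow $L_K(t)$ of \cite{SSII} has uniformly bounded mean curvature, and $|\bH|\le C(T-t)^{K/2-1}$ on $L_K(t)\cap B_{\sqrt{T-t}/4}$.
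\end{corollary}

\begin{proof}
We use three known facts, all valid for $K\ge2$. First, the flow is almost calibrated, and its parabolic rescalings converge in $C^1$ away from the origin to a special Lagrangian pair of transverse planes \cite[Theorem 3.1]{SS}. Stokes' theorem and the monotonicity formula then bound its area ratios, as in Section \ref{sec:structure}. Second, $|\theta-(n-1)\frac\pi2|\le C_\kappa(T-t)^{K-1}$ where $\kappa\sqrt{T-t}\le|\bx|\le\sqrt{T-t}$ \cite[Proposition 3.4]{SS}. Third, $\bH$ is bounded where $|\bx|\ge\frac14\sqrt{T-t}$ \cite[Lemma 3.2]{SS}. After normalizing the phase, apply Proposition \ref{prop:finite} with $\gamma=K-1$.
\end{proof}

\subsection{Infinite-Time Singularities}

\begin{corollary}\label{cor:infinite}
Let $L(t)$, $t\in[0,\infty)$, be a closed zero-Maslov LMCF in a Calabi--Yau manifold of complex dimension $n\ge2$. Let $L_\infty$ be a closed immersed special Lagrangian of phase $0$ whose only self-intersections are transverse double points. Suppose that, away from these points, $L(t)\to L_\infty$ smoothly with multiplicity one and $\theta\to0$. Then $\omega(t)=\osc_{L(t-1)}\theta$ tends to zero, and for large $t$
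\[
\sup_{L(t)}|\bH|^2\le C\,\frac{\omega(t)}{\ell(\omega(t))}.
\]
In particular, $\sup|\bH|\to0$ along the flows of \cite{STW}.
\end{corollary}

\begin{proof}
The angle is bounded by the maximum principle. The area is nonincreasing, so the area ratios are bounded near the double points. By \eqref{eq:mv}, $\theta\to0$ uniformly.

About each double point, fix $R<1$ so small that $L_\infty$ satisfies Assumption \ref{ass} with constant $\epsilon/2$, relative to its tangent cone there. If $n=2$, the periods of the two annuli of $L(t)$ are constant in time and tend to zero, so they vanish. Hence the flow satisfies Assumption \ref{ass} about all late times. By the maximum principle, the oscillation of $\theta$ after time $t-1$ is at most $\omega(t)$. Now \eqref{eq:sup} gives the bound near the double points, and the interior gradient estimate gives $|\bH|\le C\omega(t)$ elsewhere. The flows of \cite{STW} satisfy the hypotheses; see \cite[Section 3.2]{SS}.
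\end{proof}

\end{document}
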